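\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.65cm,right=2.65cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hE}{\hat E}
\newcommand{\hH}{\hat H}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
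\newcommand{\tr}{\operatorname{tr}}

\title[Expansions in Maxwell transmission eigenfunctions]{The failure of the basis property and the summability of the eigenfunction expansions of the transmission problem for Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornerod and Nguyen proved that the generalized eigenfunctions of the Maxwell transmission problem are complete under the conditions of Cakoni and Nguyen. We ask whether a field can be expanded in them. For every smooth medium which satisfies these conditions and whose refractive index differs from that of the background on the boundary, we prove that no choice and no ordering of generalized eigenfunctions gives a Schauder basis. The partial sum operator at frequency $\lambda$ has norm at least $\lambda^{1-o(1)}$. The expansions are nevertheless Abel summable of every order greater than $2$. The obstruction comes from the Brewster angle. It is combined with a reverse H\"older inequality which holds for all Schauder bases of a Hilbert space.
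\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^\infty$ with outward unit normal $\nu$, and let $\eps,\mu,\heps,\hmu\in[C^\infty(\bar\Omega)]^{3\times3}$ be real, symmetric and positive definite. The transmission eigenvalue problem consists in finding $\omega\in\C$ and non-trivial fields such that
\begin{equation}\label{sys}
\left\{\begin{array}{l}\nabla\times E=i\omega\mu H,\\[3pt] \nabla\times H=-i\omega\eps E,\end{array}\right.
\qquad
\left\{\begin{array}{l}\nabla\times\hE=i\omega\hmu\hH,\\[3pt] \nabla\times\hH=-i\omega\heps\hE\end{array}\right.
\quad\mbox{in }\Omega,
\end{equation}
\begin{equation}\label{bdry}
E\times\nu=\hE\times\nu,\qquad H\times\nu=\hH\times\nu\quad\mbox{on }\partial\Omega.
\end{equation}
It goes back to Kirsch \cite{Kirsch} and to Colton and Monk \cite{CM}. Its role in inverse scattering is described in \cite{CCH}.

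Cakoni and Nguyen \cite{CN} showed that the spectrum is discrete if
\begin{equation}\label{H}
\eps,\mu,\heps,\hmu\mbox{ are scalar on }\partial\Omega,\quad\mbox{and}\quad \eps\ne\heps,\quad\mu\ne\hmu,\quad\eps/\mu\ne\heps/\hmu\quad\mbox{on }\partial\Omega.
\end{equation}
Under the same condition, Fornerod and Nguyen \cite{FN} proved that the generalized eigenfunctions are complete. Since the problem is not self-adjoint, this leaves open whether a field is the sum of its eigenfunction series. We answer this question when the two refractive indices are different at each boundary point:
\begin{equation}\label{index}
\eps\mu\ne\heps\hmu\quad\mbox{on }\partial\Omega.
\end{equation}

We first fix the functional setting. Write $(\eps_1,\mu_1)=(\eps,\mu)$, $(\eps_2,\mu_2)=(\heps,\hmu)$, and $u=(u^1,u^2)$ with $u^1=(E,H)$, $u^2=(\hE,\hH)$. Set
\[
Q_j=\operatorname{diag}(\eps_j,\mu_j),\qquad M(E,H)=(i\nabla\times H,-i\nabla\times E),\qquad \cA u=(Q_1^{-1}Mu^1,Q_2^{-1}Mu^2).
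\]
The domain $D(\cA)$ consists of the $u\in[H(\curl,\Omega)]^4$ satisfying \eqref{bdry}. Their common tangential trace is denoted by $\ft u$. The range of $\cA$ lies in the space used in \cite{CN,FN},
\[
\bH(\Omega)=\Big\{u\in[L^2(\Omega)]^{12}:\ \dive(Q_ju^j)=0\mbox{ in }\Omega\ (j=1,2),\quad Q_1u^1\cdot\nu=Q_2u^2\cdot\nu\mbox{ on }\partial\Omega\Big\}.
\]
Here divergences and normal traces are taken separately for the electric and magnetic parts. Let $A$ be the restriction of $\cA$ to $\bH(\Omega)$, and let $R(z)=(A-z)^{-1}$. The operator $\mathcal T_k$ of \cite{FN} is $(iA-k)^{-1}$. Eigenvalues, multiplicities and generalized eigenfunctions are those of $A$. Norms without a subscript are $L^2$-norms or the associated operator norms.

Recall that a sequence $(X_n)$ of non-zero finite-dimensional subspaces of a Hilbert space is a \emph{Schauder decomposition} if each vector is, in a unique way, the sum of a convergent series $\sum_nf_n$ with $f_n\in X_n$. The convergence may be conditional. A Schauder basis corresponds to $\dim X_n=1$. Our first main result is

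\begin{theorem}\label{thm1}
Assume \eqref{H} and \eqref{index}. No sequence of generalized eigenfunctions is a Schauder basis of $\bH(\Omega)$.

More generally, divide the spectrum into finite clusters $\Sigma_l$ such that, for every $\delta>0$,
\[
\operatorname{diam}\Sigma_l\le C_\delta\big(1+\operatorname{dist}(0,\Sigma_l)\big)^\delta.
\]
There is no Schauder decomposition $(X_n)$ of $\bH(\Omega)$ in which each $X_n$ lies in the span of the generalized eigenfunctions of a single cluster.
\end{theorem}

Condition \eqref{index} cannot be omitted (see Proposition \ref{pro-matched}). For homogeneous media it gives the exact answer.

\begin{corollary}\label{cor}
Let $\eps,\mu,\heps,\hmu$ be positive constants satisfying \eqref{H}. Then $\bH(\Omega)$ has a Schauder basis of generalized eigenfunctions if and only if $\eps\mu=\heps\hmu$. In that case it has a Riesz basis of eigenfunctions.
\end{corollary}

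The second main result measures the divergence when the terms are ordered by frequency. Let $S_\lambda$ be the Riesz projection of $A$ associated with the eigenvalues in $\{|\omega|<\lambda\}$.

\begin{theorem}\label{thm2}
Assume \eqref{H} and \eqref{index}. For every $\sigma<1$, one has
\[
\|S_\lambda\|\ge\lambda^\sigma\quad\mbox{for all sufficiently large }\lambda.
\]
Consequently, given any sequence $\lambda_n\to+\infty$, there is a dense $G_\delta$ set of $f\in\bH(\Omega)$ such that $\sup_n\lambda_n^{-\sigma}\|S_{\lambda_n}f\|=+\infty$ for all $\sigma<1$.
\end{theorem}

Thus no grouping of consecutive terms, however long the groups are, makes all the expansions converge. The third result shows that a field can still be recovered from its series. For $\alpha,t>0$, put
\[
\phi_t(z)=\exp\big(-t(z/\zeta_0)^\alpha\big)\quad\mbox{if }|\arg(z/\zeta_0)|<\pi/4\mbox{ with }\zeta_0\in\{\pm1,\pm i\}.
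\]

\begin{theorem}\label{thm3}
Assume \eqref{H} and \eqref{index}, and let $\alpha>2$. There are radii $r_0<r_1<\cdots$ tending to $+\infty$ such that, for all $f\in\bH(\Omega)$ and $t>0$, the series
\[
f_t=S_{r_0}f+\sum_{n\ge0}\phi_t(A)(S_{r_{n+1}}-S_{r_n})f
\]
converges in $\bH(\Omega)$, and $f_t\to f$ as $t\to0$. Here $\phi_t(A)$ is defined on each finite-dimensional spectral subspace by the holomorphic functional calculus.
\end{theorem}

These theorems require no symmetry, convexity or genericity. The media may be anisotropic inside $\Omega$, and nothing is assumed on multiplicities or Jordan chains. The case $\mu=\hmu$ is excluded by \eqref{H} and is not treated here. We do not know whether the order $2$ in Theorem \ref{thm3} is optimal.

We next discuss earlier work. For scalar transmission problems, completeness was proved by Robbiano \cite{Robbiano}, by Bl{\aa}sten and P\"aiv\"arinta \cite{BP}, and by H.-M. Nguyen and Q.-H. Nguyen \cite{NN}. For Maxwell equations it is due to Haddar and Meng \cite{HM} for a class of non-magnetic media, and to \cite{FN} under \eqref{H}. To our knowledge, the basis property has not been decided before for the Maxwell problem. Lidskii's general method \cite{Lidskii}, applied to the estimates of \cite{CN}, gives summability for $\alpha>3$. For other non-self-adjoint operators, the basis property is usually disproved by showing that the projections onto individual eigenvalues are unbounded, as in the work of Davies \cite{Davies}. In a general domain we have no access to individual eigenfunctions, and a different argument is needed.

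We use the following known facts. Assertions i) and ii) are \cite[Propositions 4.1 and 4.2]{CN}, in the form given in \cite[Theorem 1.3]{FN}; to get ii), one applies the estimate there at one fixed frequency. Assertion iii) is \cite[Theorems 1.1 and 1.2]{FN}.

\begin{theorem}[Cakoni \& Nguyen; Fornerod \& Nguyen]\label{thm-known}
Assume \eqref{H}.
\begin{enumerate}
\item[i)] Let $c>0$. If $|\Im(z^2)|\ge c|z|^2$ and $|z|$ is large, then $\cA-z$ has a bounded inverse on $[L^2(\Omega)]^{12}$, and $\|R(z)\|\le C/|z|$.
\item[ii)] If $u\in D(\cA)$, $\dive(Q_ju^j)\in L^2$ for $j=1,2$, and $Q_1u^1\cdot\nu=Q_2u^2\cdot\nu$, then
\begin{equation}\label{gaffney}
\|u\|_{H^1(\Omega)}\le C\Big(\|\cA u\|+\|u\|+\sum_j\|\dive(Q_ju^j)\|\Big).
\end{equation}
In particular, $A$ has compact resolvent.
\item[iii)] The generalized eigenfunctions span a dense subspace of $\bH(\Omega)$. The number $\cN(t)$ of eigenvalues with $|\omega|\le t$, counted with multiplicity, is at most $Ct^3$ for $t>1$.
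\end{enumerate}
\end{theorem}

Throughout, $z_*$ is a fixed point at which i) applies.

The mechanism behind Theorems \ref{thm1} and \ref{thm2} is the following. Under \eqref{H} and \eqref{index}, there are always a polarization and an angle, the Brewster angle, for which a plane wave passes from one medium to the other without reflection. For \eqref{sys}--\eqref{bdry} this means that two waves travelling \emph{away} from $\partial\Omega$ have the same tangential trace, so that the reflection coefficient is infinite. The resulting amplification is familiar for weakly stable hyperbolic problems, see Coulombel and Gu\`es \cite{CG}. At frequency $\lambda$, we find a space of dimension at least $c\lambda$ on which waves are amplified by a factor of almost $\lambda$. A harmonic measure argument transfers this to a Riesz projection of rank at most about $\lambda^2$, which must then have about $\lambda$ singular values of size almost $\lambda$. On the other hand, we show that for every Schauder basis there is $p>1$ such that the singular values of any coordinate projection of rank $m$ satisfy $\sum_ks_k^p\le Cm$. These two facts are incompatible.

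Section \ref{sect-res} contains a resolvent estimate close to the axes, and Section \ref{sect-Br} the analysis at the Brewster angle. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sect-1}, \ref{sect-2} and \ref{sect-3}. Conditions \eqref{H} and \eqref{index} are assumed from now on, except in Section \ref{sect-matched}.

\section{A resolvent estimate for the transmission problem}\label{sect-res}

The goal of this section is

\begin{proposition}\label{pro-res}
Let $0<\delta<1$. There are $\lambda_0,\theta_0,C>0$ such that, if
\[
z=\zeta_0(\lambda+i\gamma),\qquad\zeta_0\in\{\pm1,\pm i\},\qquad\lambda\ge\lambda_0,\qquad\lambda^\delta\le|\gamma|\le\theta_0\lambda,
\]
then $z$ is not an eigenvalue and $\|R(z)\|+\|\ft R(z)\|\le C\lambda$.
\end{proposition}

For scalar problems, Vodev \cite{Vodev18} obtained strips and logarithmic regions containing the eigenvalues away from the imaginary axis; see \cite{Vodev21} for a parabolic region for Maxwell equations with $\mu=\hmu$. Our treatment of glancing points adapts an idea of \cite{Vodev18} to systems. At the other points we use the decoupling of Taylor \cite{Taylor} and symmetrizers as in Kreiss \cite{Kreiss}.

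\subsection{The system near the boundary}

Consider one medium and drop the index $j$. Let $(y,s)\in\R^2\times[0,\infty)$ be positively oriented local coordinates, where $s$ is the distance to $\partial\Omega$. We treat $E$ and $H$ as $1$-forms. Then $M$ keeps its expression, with the real symmetric symbol $M(\xi)(E,H)=(-\xi\times H,\xi\times E)$, and $\eps,\mu$ are replaced by other smooth, real, symmetric, positive matrices.

We write $D=-i\partial$. For small $h>0$, $\Op$ is the semiclassical Weyl quantization in $y$, with $s$ as a parameter. We refer to \cite{Zworski} for its calculus, the G{\aa}rding inequalities and defect measures. Fields are tacitly multiplied by a cutoff in the chart, equal to $1$ near the region under study. This only produces errors $O(h^\infty)$.

Let $v=(E,H)\in[H(\curl,\Omega)]^2$ satisfy
\begin{equation}\label{one}
(Q^{-1}M-z)v=f,\qquad\mbox{and set}\quad\zeta=hz,\quad U=(E_1,E_2,H_1,H_2).
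\end{equation}
The two normal equations contain no $s$-derivative and give $E_3,H_3$ in terms of $U$ and $f$. After substitution, the other four become
\begin{equation}\label{first}
hD_sU=\cG U+hF.
\end{equation}
Here $F$ is a first order differential operator in $hD_y$ applied to $f$, and $\cG$ is a differential operator in $hD_y$ with semiclassical principal symbol
\[
g(s,y,\eta,\zeta)=Jb,\qquad JU=(H_2,-H_1,-E_2,E_1),
\]
where $b$ is the Schur complement of the normal block in $\zeta Q-M(\eta,0)$. Note that $J=J^*=J^{-1}$, and that $b$ is Hermitian for real $\zeta$.

Let $s=0$ and $\rho=(y,\eta)$. In an oriented orthonormal tangent frame in which $\eta=(|\eta|,0)$, the matrix $g$ acts by
\[
(E_2,H_1)\mapsto-\Big(\zeta\mu H_1,\frac{\kappa^2}{\zeta\mu}E_2\Big),\qquad
(H_2,E_1)\mapsto\Big(\zeta\eps E_1,\frac{\kappa^2}{\zeta\eps}H_2\Big),\qquad\kappa^2=\zeta^2\eps\mu-|\eta|^2.
\]
For $\zeta\in\{1,i\}$ we choose $\kappa\in[0,\infty)\cup i[0,\infty)$, and we continue it holomorphically in $\zeta$ where $\kappa\neq0$. Thus $g^2=\kappa^2I$, and
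\begin{equation}\label{spaces}
\cE^\pm:=\ker(g\mp\kappa)=\Big\{H_1=\mp\frac{\kappa}{\zeta\mu}E_2,\quad E_1=\pm\frac{\kappa}{\zeta\eps}H_2\Big\}.
\end{equation}
Let $\zeta=1$. If $\kappa>0$, then $\cE^+$ and $\cE^-$ are $J$-orthogonal, since $Jg$ is Hermitian, and
\begin{equation}\label{flux}
\langle JU,U\rangle=\pm2\kappa\big(|E_2|^2/\mu+|H_2|^2/\eps\big)\quad\mbox{for }U\in\cE^\pm.
\end{equation}
If $\kappa=0$ (a glancing point), then $\langle bU,U\rangle=\eps|E_1|^2+\mu|H_1|^2$, so that
\begin{equation}\label{glancing}
g^2=0,\qquad b\ge0,\qquad\ker b=\cE^+.
\end{equation}

\begin{lemma}\label{lem-dec}
Let $0<\delta<1$, $\zeta_0\in\{1,i\}$ and $\kappa(\rho_0,\zeta_0)\ne0$. For $(\rho,\zeta)$ near $(\rho_0,\zeta_0)$, there are smooth $2\times4$ matrices $\ell^\pm$, holomorphic in $\zeta$, with $\ker\ell^\pm=\cE^\mp$ and the following property. For each cutoff $\chi$ supported close to $\rho_0$, there are pseudodifferential operators $L^\pm(\zeta)$, holomorphic in $\zeta$, microsupported in $\operatorname{supp}\chi$, and with principal symbols $\chi\ell^\pm$, such that \eqref{one} implies, for small $h$ and $\zeta$ near $\zeta_0$,
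\begin{align}
\|L^-(\zeta)U(0)\|&\le C(\|f\|+h\|v\|)&&\mbox{if }\Im z\ge h^{-\delta},\label{Lminus}\\
\|L^+(\zeta)U(0)\|&\le C(\|f\|+h\|v\|)&&\mbox{if }\Im z\le-h^{-\delta}\mbox{ and }\kappa(\rho_0,\zeta_0)>0.\label{Lplus}
\end{align}
\end{lemma}

\begin{proof}
Near $(0,\rho_0,\zeta_0)$ the spectrum of $g$ splits into two groups, close to $\pm\kappa$. Let $e^\pm$ be smooth $4\times2$ frames of the two spectral subspaces, holomorphic in $\zeta$. Let $\ell^+,\ell^-$ be the block rows of $(e^+,e^-)^{-1}$, and set $g^\pm=\ell^\pm ge^\pm$. Then $\ell^\pm g=g^\pm\ell^\pm$, and $g^\pm=\pm\kappa I$ for $s=0$.

We prove \eqref{Lminus}. We look for $\cL=\Op(\ell^-+hX\ell^+)$ and $\cG^-=\Op(g^-+hg')$ such that
\begin{equation}\label{intertwine}
(hD_s-\cG^-)\cL=\cL(hD_s-\cG)+O(h^2)\quad\mbox{microlocally near }(0,\rho_0).
\end{equation}
The terms of order $0$ agree. The terms of order $h$ give $(Xg^+-g^-X)\ell^+-g'\ell^-=r$ with a known symbol $r$. We take $g'=-re^-$ and solve $Xg^+-g^-X=re^+$, which is possible because $g^+$ and $g^-$ have disjoint spectra.

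Next, there is a smooth positive definite matrix $\Xi$ such that, near the base point,
\begin{equation}\label{symm}
\Im(\Xi g^-)\le-c|\Im\zeta|\le-ch^{1-\delta}.
\end{equation}
If $\Im\kappa(\rho_0,\zeta_0)>0$, take $\Xi=I$. Otherwise $\zeta_0=1$ and $\kappa(\rho_0,1)>0$. Then take $\Xi=-(e^-)^*Je^-$, evaluated at $\Re\zeta$, which is positive by \eqref{flux}. For real $\zeta$ the matrix $\Xi g^-=-(e^-)^*be^-$ is Hermitian, and $\partial_\zeta g^-=-(\eps\mu/\kappa)I$ at the base point. Taylor's formula in $\Im\zeta$ gives \eqref{symm}.

Extend the symbols of $\cL$, $\cG^-$ and $\Xi$ to all $(s,\rho)$ by composing them with a smooth map into a small neighborhood of $(0,\rho_0)$ which is the identity near this point and is constant outside a compact set. Then \eqref{symm} holds everywhere. For $Z\in H^1(\R_+;L^2(\R^2))$ and $\Phi=h^{-1}(hD_s-\cG^-)Z$, the sharp G{\aa}rding inequality yields
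\[
\frac{d}{ds}\big(\Op(\Xi)Z(s),Z(s)\big)\ge(ch^{-\delta}-C)\|Z(s)\|^2-C\|\Phi(s)\|\,\|Z(s)\|.
\]
Integrating in $s$, we obtain
\begin{equation}\label{energy}
\|Z(0)\|^2+h^{-\delta}\|Z\|^2\le Ch^\delta\|\Phi\|^2.
\end{equation}

Let $m>1+1/\delta$. Choose scalar cutoffs $a_0,\dots,a_m$ in $(s,\rho)$, supported where \eqref{intertwine} holds, with $a_0(0,\cdot)=\chi$ and $a_{k+1}=1$ near $\operatorname{supp}a_k$. Set $Z_k=\Op(a_k)\cL U$. The commutator $[hD_s-\cG^-,\Op(a_k)]$ is $O(h)$ and is microsupported in $\operatorname{supp}a_k$. Hence, by \eqref{first} and \eqref{intertwine},
\[
h^{-1}\|(hD_s-\cG^-)Z_k\|\le C\big(\|Z_{k+1}\|+\|f\|+h\|v\|\big).
\]
By \eqref{energy}, $\|Z_k\|\le Ch^\delta(\|Z_{k+1}\|+\|f\|+h\|v\|)$. Since $\|Z_m\|\le C\|v\|$, it follows that $\|Z_1\|\le C(\|f\|+h\|v\|)$. Applying \eqref{energy} to $Z_0$ gives \eqref{Lminus} with $L^-=\Op(\chi)\cL|_{s=0}$.

For \eqref{Lplus}, exchange the signs and take $\Xi=(e^+)^*Je^+$. Both $\partial_\zeta g^+$ and $\Im\zeta$ now have the opposite sign, so \eqref{symm} holds for $g^+$. The rest is unchanged.
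\end{proof}

We return to the two media. By \eqref{spaces}, $\cE_1^+\cap\cE_2^+\ne\{0\}$ exactly at the zeros of
\[
\Delta(\rho,\zeta)=\Big(\frac{\kappa_1}{\mu_1}-\frac{\kappa_2}{\mu_2}\Big)\Big(\frac{\kappa_1}{\eps_1}-\frac{\kappa_2}{\eps_2}\Big).
\]

\begin{lemma}\label{lem-Delta}
Let $\zeta_0\in\{1,i\}$ and $\Delta(\rho_0,\zeta_0)=0$. Then $\eta\neq0$ and $\kappa_1\kappa_2\ne0$ at this point, and only one factor of $\Delta$ vanishes there. Nearby, $\Delta$ is a smooth non-vanishing multiple of $\zeta^2-q(\rho)$, where $q=c(y)|\eta|^2$ with $c$ real and smooth. Moreover, $\Delta(\cdot,1)$ has a zero at which $\kappa_1,\kappa_2>0$.
\end{lemma}

\begin{proof}
If one $\kappa_j$ vanished, so would the other, which contradicts \eqref{index}. If $\eta=0$, or if both factors vanished, we would have $\eps_1/\mu_1=\eps_2/\mu_2$. Suppose that the first factor vanishes; the other case is symmetric. Its product with the non-vanishing function $\kappa_1/\mu_1+\kappa_2/\mu_2$ is
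\[
\zeta^2(\eps_1/\mu_1-\eps_2/\mu_2)-|\eta|^2(\mu_1^{-2}-\mu_2^{-2}),
\]
which gives the factorization.

For the last assertion, fix $y$ and put $a=\eps_1/\eps_2$, $a'=\mu_1/\mu_2$. We have $a\ne a'$, and we may assume $aa'>1$. As $|\eta|^2$ goes from $0$ to $\eps_2\mu_2$, the ratio $\kappa_1/\kappa_2$ goes from $\sqrt{aa'}$ to $+\infty$. It therefore takes the value $\max(a,a')$.
\end{proof}

\subsection{Proof of Proposition \ref{pro-res}}

The maps $(E,H)\mapsto(E,-H)$ and $(E,H)\mapsto(\bar E,-\bar H)$ change $z$ into $-z$ and $\bar z$. So we may assume $\zeta_0\in\{1,i\}$ and $\gamma>0$. For $u\in D(A)$ and $f=(A-z)u$, Green's formula gives
\begin{equation}\label{poynting}
\gamma\|u\|^2\le C\big(\|\ft u\|^2+\|f\|\|u\|\big).
\end{equation}
As $A$ has compact resolvent, it is enough to prove $\|\ft u\|\le\lambda\|f\|$. Suppose that this fails for all $\lambda_0$ and $\theta_0$. Then there is a sequence along which $\zeta_0$ is fixed, $\gamma\ge\lambda^\delta$, and
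\[
h:=1/\lambda\to0,\qquad\theta:=h\gamma\to0,\qquad\|\ft u\|=1,\qquad\|f\|\le h,\qquad\|u\|\le C\gamma^{-1/2}.
\]
Cover $\partial\Omega$ by finitely many charts. In each of them, $u^1$ and $u^2$ have the same trace $U(0)$. After extraction, $U(0)$ has a semiclassical defect measure $\fm$, with values in the non-negative $4\times4$ matrices. We show in Step 1 that $\fm\ne0$ in some chart, and in Steps 2 and 3 that $\fm=0$.

\medskip
\emph{Step 1: No mass escapes to $\eta=\infty$.} Let $\varphi,\tilde\varphi$ be cutoffs in the chart with $\tilde\varphi=1$ near $\operatorname{supp}\varphi$. Let $X=1-\beta(hD_y/N)$, where $\beta\in C_c^\infty(\R^2)$ equals $1$ on the unit disc. Set
\[
T_j(E,H)=\big(E_1,E_2,(\eps_jE)_3,H_1,H_2,(\mu_jH)_3\big),\qquad w^j=\tilde\varphi\,T_j^{-1}XT_j\varphi u^j.
\]
Then $w$ satisfies both the tangential and the normal matching conditions.

The operator $X$ commutes with the coordinate expressions of $M$ and $\dive$. Its commutator with a smooth function is $O(h)$ on $L^2$, and $O(1)$ from $L^2$ to $L^2_sH^1_y$. The difference $w^j-\tilde\varphi X\varphi u^j$ is made of such commutators and has only normal components, so its curl involves no $s$-derivative. Likewise, $Q_jw^j-\tilde\varphi X\varphi Q_ju^j$ is made of such commutators and has only tangential components, so its divergence involves no $s$-derivative. Therefore
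\[
\|(\cA-z)w\|+\sum_j\|\dive(Q_jw^j)\|\le C_N(\|u\|+\|f\|)=o(1).
\]
By \eqref{gaffney}, $\|w\|_{H^1}\le Ch^{-1}\|w\|+o(1)$. Since the symbol of $X$ vanishes for $|\eta|\le N$, we also have $\|w\|\le ChN^{-1}\|w\|_{H^1}+O(h^\infty)$. The constants $C$ do not depend on $N$. For a fixed large $N$, we get $\|w\|_{H^1}\to0$, and hence $\|X\varphi U(0)\|\to0$. As $\|\ft u\|=1$, the measure $\fm$ is non-zero in some chart.

\medskip
\emph{Step 2: $\fm$ is carried by the zeros of $\Delta(\cdot,\zeta_0)$.} It suffices to show, for each medium, that the density of $\fm$ with respect to $\tr\fm$ has its range in $\cE^+$ almost everywhere. Near a point where $\kappa\ne0$, this follows from \eqref{Lminus}, which gives
\begin{equation}\label{ellminus}
\|\Op(\chi\ell^-(\cdot,\zeta))U(0)\|\le Ch.
\end{equation}

Now let $\zeta_0=1$, let $K$ be a compact set of glancing points, and let $\sigma>0$ be small. Take a cutoff $0\le a(s,\rho)\le1$, equal to $1$ on $\{0\}\times K$ and supported within distance $\sigma$ of this set. Put $Z=\Op(a)U$. Let $\cB$ be the self-adjoint quantization of $b|_{\zeta=1}$, cut off outside a fixed neighborhood of $\{0\}\times K$. Since $|\zeta-1|=\theta$ and $h=o(\theta)$, equation \eqref{first} gives, far enough along the sequence,
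\[
hD_sZ=Y+r,\qquad Y:=J\cB Z,\qquad\|Z\|\le C\gamma^{-1/2},\qquad\|r\|\le C\theta\gamma^{-1/2}.
\]
Here and below $C$ is independent of $\sigma$. It follows that $hD_sY=(J\cB)^2Z+O(\theta\gamma^{-1/2})$ in $L^2$. By \eqref{glancing}, $\|(J\cB)^2Z\|\le(C\sigma+o(1))\gamma^{-1/2}$. We integrate by parts in $s$, using that $Z(0)$ and $Y(0)$ are bounded and that $\theta/\gamma=h$:
\[
\|Y\|^2=(hD_sZ-r,Y)=(Z,hD_sY)+O(h)\le(C\sigma+o(1))\gamma^{-1}.
\]
Since $(J\cB Z,\cB Z)$ is real, we have, for each $s$,
\[
\frac d{ds}(\cB Z,Z)=((\partial_s\cB)Z,Z)-2h^{-1}\Im(r,\cB Z).
\]
Consequently,
\[
|(\cB Z(0),Z(0))|\le C\gamma^{-1}+C\gamma^{1/2}\|Y\|\le C\sigma^{1/2}+o(1).
\]
Passing to the limit and then letting $\sigma\to0$, we find $\int_K\tr(b\,d\fm)=0$. By \eqref{glancing}, the density of $\fm$ has its range in $\cE^+$ almost everywhere on $K$.

\medskip
\emph{Step 3: $\fm$ vanishes near the zeros of $\Delta(\cdot,\zeta_0)$.} Near such a zero, \eqref{ellminus} holds for both media. By \eqref{spaces} and Lemma \ref{lem-Delta}, the determinant of the $4\times4$ matrix with block rows $\ell_1^-,\ell_2^-$ is a non-vanishing multiple of $\zeta^2-q$. Extend $q$ to a real, compactly supported symbol. Multiplying by the adjugate matrix, divided by this non-vanishing factor, we obtain
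\[
\|(\zeta^2-\Op(q))\Op(\chi)U(0)\|\le Ch.
\]
As $\Op(q)$ is self-adjoint and $|\Im(\zeta^2)|=2\theta$, this gives $\|\Op(\chi)U(0)\|\le C/\gamma\to0$. Thus $\fm=0$ in every chart, which contradicts Step 1. \qed

\subsection{Estimates across the axes}

We call a circle $\{|z|=t\}$ \emph{good} if it contains no eigenvalue and $\|R(z)\|+\|\ft R(z)\|\le\exp(t^5)$ on it. The second part of the next lemma is a form of the maximum principle used by Tang and Zworski \cite{TZ}.

\begin{lemma}\label{lem-strip}
Every interval $[r,r+1]$ with $r$ large contains the radius of a good circle.

Let $0<\delta\le1/20$, let $\lambda$ be large, $\gamma=\lambda^\delta$, and $|x-\lambda|\le\lambda^{1/2}$. Let $F$ be holomorphic near the rectangle $\{|\Re z-x|\le\gamma^2,\ |\Im z|\le\gamma\}$. Assume that $|F|\le m$ on its horizontal sides, and that $|F|\le m\exp(\lambda^6)$ on its intersections with good circles. Then $|F|\le2m$ at the points of the rectangle with $|\Re z-x|\le2$.
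\end{lemma}

\begin{proof}
The operator $T=R(z_*)$ maps into $H^1$, so its singular values are $O(k^{-1/3})$. With $w=z-z_*$, we have $R(z)=T(I-wT)^{-1}$. Carleman's inequality for the Schatten class of order $4$ \cite[Section XI.9]{DS} states that
\[
|d(w)|\,\|(I-wT)^{-1}\|\le e^{C(1+|w|)^4},\qquad d(w)=\prod_k\mathsf E\Big(\frac w{\omega_k-z_*}\Big),
\]
where $\mathsf E(\xi)=(1-\xi)\exp(\xi+\xi^2/2+\xi^3/3)$ and $\omega_k$ are the eigenvalues. Since $\cN(r+2)\le Cr^3$, some $t\in[r,r+1]$ is at distance at least $cr^{-3}$ from all $|\omega_k|$. For $|z|=t$, the factors with $|\xi|\le1/2$ satisfy $\log|\mathsf E(\xi)|\ge-C|\xi|^4$. The other $O(r^3)$ factors satisfy $\log|\mathsf E(\xi)|\ge-C|\xi|^4-C\log r$. Hence $\log|d(w)|\ge-Cr^4$ and $\|R(z)\|\le\exp(Cr^4)$. The bound on $\ft R(z)$ follows from \eqref{gaffney}.

For the second part, cut the rectangle by two good circles passing within distance $3$ of its vertical sides. At the points considered, the two arcs have harmonic measure $O(e^{-c\gamma})$. Since $\lambda^6e^{-c\gamma}\to0$, the result follows from the subharmonicity of $\log|F|$.
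\end{proof}

\section{Amplification at the Brewster angle}\label{sect-Br}

The next proposition is the common source of Theorems \ref{thm1} and \ref{thm2}. It provides a boundary component of the resolvent which is bounded below the real axis and is large, on a large subspace, above it.

\begin{proposition}\label{pro-Br}
Let $0<\delta\le1/20$, let $\lambda$ be large and $\gamma=\lambda^\delta$. In the disc $|z-\lambda|<\lambda^{1/2}$ there is a holomorphic family of operators $\Lambda(z)$, from tangential traces in $L^2(\partial\Omega)$ to $[L^2(\R^2)]^2$, with $\|\Lambda(z)\|\le C$, such that $\Theta(z)=\Lambda(z)\ft R(z)$ has the following properties:
\begin{enumerate}
\item[i)] $\|\Theta(z)\|\le C\lambda$ if $\Im z\ge\gamma$;
\item[ii)] $\|\Theta(z)\|\le C$ if $\Im z\le-\gamma$;
\item[iii)] for each $\tau\in[\gamma,\gamma^5]$ there is a subspace $V\subset\bH(\Omega)$ with $\dim V\ge c\lambda$ and
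\[
\|\Theta(\lambda+i\tau)f\|\ge c\lambda\tau^{-2}\|f\|\quad\mbox{for }f\in V.
\]
\end{enumerate}
The positive constants $c$ and $C$ are independent of $\lambda$ and $\tau$.
\end{proposition}

Put $h=1/\lambda$. Let $\rho_0=(y_0,\eta_0)$ be a zero of $\Delta(\cdot,1)$ with $\kappa_1,\kappa_2>0$. Let $q$ be as in Lemma \ref{lem-Delta}, extended from a neighborhood of $\rho_0$ to a real, compactly supported symbol. Fix real cutoffs $\chi_0,\chi$ with small supports, such that $\chi_0=1$ near $\rho_0$ and $\chi=1$ near $\operatorname{supp}\chi_0$. We first construct many boundary quasimodes.

\begin{lemma}\label{lem-WKB}
There is a subspace $V_h\subset L^2(\R^2)$ with $\dim V_h\ge c/h$ such that
\[
\|(\Op(q)-1)\psi\|+\|(\Op(\chi_0)-1)\psi\|\le Ch\|\psi\|\quad\mbox{for }\psi\in V_h.
\]
\end{lemma}

\begin{proof}
We have $\eta\cdot\partial_\eta q=2$ at $\rho_0$. We may thus assume $y_0=0$ and $\partial_{\eta_1}q(\rho_0)\ne0$. For $\xi$ near $\eta_{0,2}$, solve locally
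\[
q(y,\nabla\varphi_\xi)=1,\qquad\varphi_\xi(0,y_2)=\xi y_2,
\]
with $\nabla\varphi_\xi(0)$ close to $\eta_0$. Take $a\in C_c^\infty(\R^2)$ with $\|a\|=1$, supported so close to $0$ that, for $y\in\operatorname{supp}a$, $\partial_\xi\partial_{y_2}\varphi_\xi\ge1/2$ and $\chi_0=1$ near $(y,\nabla\varphi_\xi)$. Set $\psi_\xi=ae^{i\varphi_\xi/h}$. By stationary phase, each of the two operators in the statement sends $\psi_\xi$ to $ha_{\xi,h}e^{i\varphi_\xi/h}+O(h^\infty)$, with amplitudes $a_{\xi,h}$ bounded in $C^\infty$ and supported in $\operatorname{supp}a$.

Consider two oscillating functions with such amplitudes and with phases $\varphi_\xi$ and $\varphi_{\xi'}$. Two integrations by parts in $y_2$ show that their scalar product is $O(h^2|\xi-\xi'|^{-2})$. Let $\xi$ run through an arithmetic progression of step $Nh$, with $N$ large and fixed. By Schur's test, $\|\sum c_\xi\psi_\xi\|^2\ge\frac12\sum|c_\xi|^2$, while the two images of this sum have squared norms at most $Ch^2\sum|c_\xi|^2$. We take for $V_h$ the span of these $\psi_\xi$.
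\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-Br}]
Let $L_j^\pm$ be given by Lemma \ref{lem-dec} for the medium $j$ and the cutoff $\chi$, and set $\Lambda(z)=L_1^+(hz)$. Proposition \ref{pro-res}, used with $\delta/2$, gives i). Together with \eqref{Lplus}, it also gives ii). We prove iii), with $z=\lambda+i\tau$, in three steps.

\medskip
\emph{Step 1: Choice of the boundary data.} Fix $j$. For $w\in[H(\curl,\Omega)]^2$, let $W$ be its tangential trace in the chart and let $w'=(Q_j^{-1}M-\bar z)w$. Lemma \ref{lem-dec}, used at $\bar z$ and at $z$, gives
\begin{equation}\label{twoL}
\|L_j^+(h\bar z)W\|\le C(\|w'\|+h\|w\|),\qquad\|L_j^-(hz)W\|\le C(\|w'\|+\tau\|w\|).
\end{equation}
These two operators form an elliptic system where $\chi=1$. Hence, for any pseudodifferential operator $P$ with uniformly bounded symbol, microsupported in $\operatorname{supp}\chi_0$,
\begin{equation}\label{microtrace}
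\|PW\|\le C(\|w'\|+\tau\|w\|).
\end{equation}
The $O(h^\infty)$ smoothing remainders are controlled here by the trace theorem from $H(\curl)$ to $H^{-1/2}$.

By \eqref{spaces}, there is a smooth non-zero vector $e(\rho)\in\cE_1^+(\rho,1)$ near $\rho_0$ which also belongs to $\cE_2^+(\rho,1)$ when $q(\rho)=1$: take the polarization corresponding to the vanishing factor of $\Delta$. For $\psi\in V_h$, define
\[
U_0=\Op(\chi_0e)\psi.
\]
For $s=0$ and $\zeta=1$, we have $e^*J=e^*Je_j^+\ell_j^++e^*Je_j^-\ell_j^-$. By $J$-orthogonality, $e^*Je_j^-$ vanishes on the regular hypersurface $\{q=1\}$. So $\chi_0e^*J=c_j\ell_j^++(q-1)d_j$, with smooth row vectors $c_j,d_j$ supported in $\operatorname{supp}\chi_0$. As $|h\bar z-1|=h\tau\geq h$, we get
\[
\Op(\chi_0e^*J)=\Op(c_j)L_j^+(h\bar z)+(\Op(q)-1)\Op(d_j)+h\tau P_j,
\]
with $P_j$ as in \eqref{microtrace}. Apply this identity to $W$ and take the scalar product with $\psi$. By Lemma \ref{lem-WKB}, \eqref{twoL} and \eqref{microtrace},
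\begin{equation}\label{dual}
|(JU_0,W)|\le C\|\psi\|\big(\|(M-\bar zQ_j)w\|+h\tau^2\|w\|\big).
\end{equation}

\medskip
\emph{Step 2: Extension to $\Omega$.} By \eqref{dual}, we can apply the Riesz representation theorem on the closure in $L^2\times L^2$ of the set of pairs $((M-\bar zQ_j)w,h\tau^2w)$. This gives $v^j,f^j\in[L^2(\Omega)]^6$, depending linearly on $\psi$, such that
\[
\|v^j\|\le C\|\psi\|,\qquad\|f^j\|\le Ch\tau^2\|\psi\|,
\]
\[
(Q_jf^j,w)-(v^j,(M-\bar zQ_j)w)=i(JU_0,W)\quad\mbox{for all }w.
\]
By Green's formula, this means that $(M-zQ_j)v^j=Q_jf^j$ and that the tangential trace of $v^j$ is $U_0$ (multiplied by the cutoff of the chart). This trace does not depend on $j$. Thus $v=(v^1,v^2)\in D(\cA)$ and $(\cA-z)v=f:=(f^1,f^2)$.

\medskip
\emph{Step 3: Correction of the divergence.} Set $r=(\cA-z_*)^{-1}v$ and $u=\cA r=v+z_*r$. Then $u\in D(\cA)\cap\bH(\Omega)=D(A)$. From
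\[
(\cA-z)r=(\cA-z_*)^{-1}f\quad\mbox{and}\quad(z-z_*)r=v-(\cA-z)r,
\]
we obtain $\|(\cA-z)r\|\le Ch\tau^2\|\psi\|$ and $\|r\|\le Ch\|\psi\|$; note that $h\tau^2\le h^{1/2}$. In particular,
\begin{equation}\label{small}
\|(A-z)u\|\le Ch\tau^2\|\psi\|.
\end{equation}
By \eqref{microtrace}, $\|\Op(\chi_0)\Lambda(z)\ft r\|\le Ch\tau^2\|\psi\|$. On the other hand, $\ell_1^+e\ne0$ on $\operatorname{supp}\chi_0$, and $\Op(\chi_0)^2\psi=\psi+O(h)\|\psi\|$. So $\|\Op(\chi_0)\Lambda(z)U_0\|\ge c\|\psi\|$. It follows that
\begin{equation}\label{large}
\|\Theta(z)(A-z)u\|=\|\Lambda(z)\ft u\|\ge c\|\psi\|.
\end{equation}
The linear map $\psi\mapsto(A-z)u$ is therefore injective on $V_h$. By \eqref{small} and \eqref{large}, its range $V$ satisfies iii).
\end{proof}

\section{Failure of the basis property - Proof of Theorem \ref{thm1}}\label{sect-1}

The other ingredient of the proof concerns arbitrary Hilbert spaces. We denote by $s_1(T)\ge s_2(T)\ge\cdots$ the singular values of $T$, and we set $\|T\|_p=(\sum_ks_k(T)^p)^{1/p}$.

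\begin{proposition}\label{pro-RH}
Let $(X_n)$ be a Schauder decomposition of a Hilbert space, with coordinate projections $\Pi_n$. There are $p>1$ and $C>0$ such that, for every finite set $I$ of indices,
\[
\Big\|\sum_{n\in I}\Pi_n\Big\|_p^p\le C\sum_{n\in I}\dim X_n.
\]
\end{proposition}

For $p=1$ this is just the triangle inequality; the point is the gain in the exponent. We prove Proposition \ref{pro-RH} in Section \ref{sect-RH} and Theorem \ref{thm1} in Section \ref{sect-pf1}. Corollary \ref{cor} is treated in Section \ref{sect-matched}.

\subsection{Proof of Proposition \ref{pro-RH}}\label{sect-RH}

The following lemma is a matrix analogue of the higher integrability of Helson--Szeg\H o weights. The first half of its proof follows the argument of Helson and Szeg\H o \cite{HS}; see Labuschagne and Xu \cite{LX} for a non-commutative version of their theorem.

\begin{lemma}\label{lem-RH}
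Let $0\le\varrho<1$. There are $p>1$ and $C>0$, depending only on $\varrho$, with the following property. Let $G$ be a positive definite $m\times m$ block matrix whose diagonal blocks have norm at most $1$. Assume that
\begin{equation}\label{angle}
|\langle Gx,x'\rangle|\le\varrho\,\langle Gx,x\rangle^{1/2}\langle Gx',x'\rangle^{1/2}
\end{equation}
whenever, for some $k$, $x$ is supported in the first $k$ blocks and $x'$ in the remaining ones. Then $\tr G^p\le Cm$.
\end{lemma}

\begin{proof}
Write $G=T_+^*T_+=T_-^*T_-$, with $T_+$ upper triangular and $T_-$ lower triangular. The matrix $O=T_-T_+^{-1}$ is unitary. Let $\pi_k$ be the orthogonal projection onto the first $k$ blocks. Since $\langle OT_+x,T_-x'\rangle=\langle Gx,x'\rangle$, condition \eqref{angle} says that $\|(I-\pi_k)O\pi_k\|\le\varrho$. By Arveson's formula \cite{Arveson}, the distance from $O$ to the block upper triangular matrices equals $\max_k\|(I-\pi_k)O\pi_k\|$. So there is a block upper triangular $X$ with $\|X-O\|\le\varrho$. The matrix $T_-^*XT_+$ is block upper triangular too, and the polar decompositions of $T_\pm$ give
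\[
T_-^*XT_+=G+T_-^*(X-O)T_+=G^{1/2}(I+K)G^{1/2},\qquad\|K\|\le\varrho.
\]
For $0\le t\le1$, put $G_t=G^{1/2}(I+tK)G^{1/2}$. Then $\Re G_t>0$, and $\|G_t\|_p\le2\|G\|_p$ by H\"older's inequality. The eigenvalues of $G_1$ are those of its diagonal blocks, which have norm at most $2$. Therefore, for the principal power,
\begin{equation}\label{trG1}
|\tr G_1^p|\le2^pm.
\end{equation}

If $\Re N>0$ and $0<a<1$, then
\begin{equation}\label{kato}
\big\|N^a|N|^{-a}\big\|\le c_a,\quad\mbox{where }c_a\mbox{ depends only on }a\mbox{ and }c_a\to1\mbox{ as }a\to0.
\end{equation}
This is a case of Kato's inequality \cite{Kato}. Indeed, von Neumann's inequality for the half-plane gives $\|N^{is}\|\le e^{\pi|s|/2}$ for $s\in\R$. So the subharmonic function $\log\|N^w|N|^{-w}\|$ is at most $\pi|\Im w|/2$ on the lines $\Re w=0$ and $\Re w=1$, and it grows at most linearly between them. Its value at $a$ is bounded by the Poisson integral of these boundary data, which tends to $0$ with $a$.

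Let $1<p<2$. By H\"older's inequality and \eqref{kato},
\[
\Big|\frac d{dt}\tr G_t^p\Big|=p\,\big|\tr\big(G_t^{p-1}G^{1/2}KG^{1/2}\big)\big|\le p\,c_{p-1}\|G_t\|_p^{p-1}\varrho\|G\|_p\le p\,2^{p-1}c_{p-1}\varrho\,\tr G^p.
\]
Choose $p$ so close to $1$ that $\varrho':=p\,2^{p-1}c_{p-1}\varrho<1$. Integrating in $t$ and using \eqref{trG1}, we get $(1-\varrho')\tr G^p\le2^pm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-RH}]
The projections $\sum_{n\le k}\Pi_n$ have norms bounded by some $B\geq1$. List orthonormal bases of the spaces $X_n$, $n\in I$, in increasing order of $n$, as $x_1,\dots,x_m$. For $x_k\in X_n$, set $x_k'=\Pi_n^*x_k$. Let $\Phi$ and $\Psi$ map the canonical basis of $\C^m$ to $(x_k)$ and $(x_k')$. These families are biorthogonal, and $\sum_{n\in I}\Pi_n=\Phi\Psi^*$.

The cosine of the angle between the range and the kernel of a projection of norm at most $B$ is at most $\varrho=(1-B^{-2})^{1/2}$. Applying this to the partial sum projections and to their adjoints, we see that $\Phi^*\Phi$ and $\Psi^*\Psi$ satisfy \eqref{angle}. Their diagonal blocks have norm at most $4B^2$. By Lemma \ref{lem-RH}, $\|\Phi\|_{2p}^{2p}+\|\Psi\|_{2p}^{2p}\le Cm$. It remains to use $\|\Phi\Psi^*\|_p\le\|\Phi\|_{2p}\|\Psi\|_{2p}$.
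\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sect-pf1}

We shall use the two-constants theorem in the following form. Let $F$ be holomorphic near $\{\Im w\ge0,\ a\le|w|\le a'\}$, where $a=0$ is allowed. If $|F|\le m$ on the straight part of the boundary and $|F|\le\lambda m$ on the arcs, with $\lambda\ge1$, then
\begin{equation}\label{two}
|F(w)|\le m\,\lambda^{C(a/|w|+|w|/a')}.
\end{equation}
Indeed, the exponent bounds the harmonic measure of the arcs at $w$.

The first assertion of the theorem is the second one for clusters consisting of one point. Assume that a decomposition $(X_n)$ as in the second assertion exists. The Riesz projection of a finite union of clusters is the identity on finitely many $X_n$ and vanishes on the others. It is thus a sum of coordinate projections, and Proposition \ref{pro-RH} applies to it. With $p$ from that proposition, fix
\[
0<\delta<\frac1{20}\Big(1-\frac1p\Big),\qquad\gamma=\lambda^\delta.
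\]

\emph{Step 1: Choice of the projections.} Since $\cN(t)\le Ct^3$, averaging over a dyadic interval gives arbitrarily large $\lambda$ for which at most $C\lambda^2\gamma^4$ eigenvalues satisfy $||\omega|-\lambda|\le2\gamma^4$. Fix such a $\lambda$. By Proposition \ref{pro-res}, the eigenvalues in the disc $|z-\lambda|<\lambda^{1/2}$ satisfy $|\Im\omega|<\gamma$.

The clusters which meet $\{|\Re z-\lambda|\le\gamma^4,\ |\Im z|\le\gamma\}$ have diameter at most $\gamma$. Distribute them into $N\le3\gamma^2$ groups so that the $k$-th group lies in $\{|\Re z-x_k|\le\gamma^2\}$ for some real $x_k$ with $|x_k-\lambda|\le\gamma^4$. Let $P_1,\dots,P_N$ be the Riesz projections of the groups, and let $P_0=I-\sum_{k\ge1}P_k$. By Proposition \ref{pro-RH},
\begin{equation}\label{sing}
s_n(P_k)\le C(\lambda^2\gamma^4/n)^{1/p}\quad\mbox{for }n\ge1,\ 1\le k\le N.
\end{equation}

\medskip
\emph{Step 2: With $z_0=\lambda+i\gamma^3$, we have}
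\begin{equation}\label{window}
\|\Theta(z_0)f\|\le C\|f\|\quad\mbox{if }f=P_kf\mbox{ for some }0\le k\le N.
\end{equation}
Let $\|f\|=1$, let $\psi\in[L^2(\R^2)]^2$ be a unit vector, and set $F(z)=(\Theta(z)f,\psi)$.

If $k\ge1$, the poles of $F$ belong to the $k$-th group. By Proposition \ref{pro-Br} and Lemma \ref{lem-strip}, $|F|\le C\lambda$ for $|z-\lambda|\le2\gamma^5$ outside the rectangle $\{|\Re z-x_k|\le2\gamma^2,\ |\Im z|\le\gamma\}$. Moreover, $|F|\le C$ on the line $\Im z=-\gamma$. Apply \eqref{two} in the variable $w=z-x_k+i\gamma$, with $a=3\gamma^2$ and $a'=\gamma^5$. At $z_0$ we have $\gamma^3\le|w|\le2\gamma^4$, so $|F(z_0)|\le C\lambda^{C/\gamma}\le C$.

If $k=0$, then $F$ has no pole with $|\Re z-\lambda|\le\gamma^4$. The same argument applies with $w=z-\lambda+i\gamma$, $a=0$ and $a'=\gamma^4/2$. This proves \eqref{window}.

\medskip
\emph{Step 3: Conclusion.} By \eqref{window}, for all $f\in\bH(\Omega)$,
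\[
\|\Theta(z_0)f\|\le C\sum_{k=0}^N\|P_kf\|\le C\Big(\|f\|+\sum_{k=1}^N\|P_kf\|\Big).
\]
Let $V$ be given by Proposition \ref{pro-Br} iii) for $\tau=\gamma^3$, and choose an integer $n\ge c\lambda\gamma^{-2}$ with $nN<\dim V$. For each $k\ge1$, the inequality $\|P_kf\|\le s_n(P_k)\|f\|$ holds on a subspace of codimension less than $n$. Some unit vector $f\in V$ lies in all these subspaces. For this vector, \eqref{sing} yields
\[
c\lambda\gamma^{-6}\le\|\Theta(z_0)f\|\le C\gamma^2(\lambda\gamma^6)^{1/p}.
\]
Thus $\lambda^{1-1/p}\le C\lambda^{14\delta}$ for arbitrarily large $\lambda$, contrary to the choice of $\delta$. \qed

\subsection{Media with equal refractive indices}\label{sect-matched}

Corollary \ref{cor} follows from Theorem \ref{thm1} and

\begin{proposition}\label{pro-matched}
Let $\heps,\hmu$ be scalar on $\partial\Omega$, and let $\eps=a\heps$, $\mu=\hmu/a$ for a positive constant $a\ne1$. Then \eqref{H} holds, and $\bH(\Omega)$ has a Riesz basis of eigenfunctions.
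\end{proposition}

\begin{proof}
Condition \eqref{H} is immediate. The map
\[
u\mapsto(v,v')=\big((E-\hE,\,H/a-\hH),\ (aE-\hE,\,H-\hH)\big)
\]
is an isomorphism of $[L^2(\Omega)]^{12}$ which turns $\cA$ into two copies of $Q_2^{-1}M$. For $u\in D(A)$, the electric part of $v$ and the magnetic part of $v'$ have zero tangential trace. By Green's formula, $A$ is symmetric for the equivalent Hilbert norm whose square is $(Q_2v,v)+(Q_2v',v')$. By Theorem \ref{thm-known}, its resolvent is compact and exists at points of both half-planes. So $A$ is self-adjoint for this norm, and it has an orthonormal basis of eigenfunctions.
\end{proof}

\section{A lower bound for the partial sums - Proof of Theorem \ref{thm2}}\label{sect-2}

Fix $0<\delta\le1/20$. Let $\lambda$ be large, $\gamma=\lambda^\delta$ and $B=1+\|S_\lambda\|$. We may assume $B\le\lambda$. For unit vectors $f$ and $\psi$, put
\[
F_1(z)=(\Theta(z)S_\lambda f,\psi),\qquad F_2(z)=(\Theta(z)(I-S_\lambda)f,\psi).
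\]
By Proposition \ref{pro-Br}, both functions are bounded by $CB$ for $\Im z\le-\gamma$ and by $C\lambda B$ for $\Im z\ge\gamma$. The poles of $F_1$ satisfy $\Re z<\lambda$, and those of $F_2$ satisfy $\Re z>\lambda-1$.

By Lemma \ref{lem-strip}, $|F_1|\le C\lambda B$ for $\Re z\ge\lambda+2\gamma^2$ and $|z-\lambda|\le2\gamma^5$. Apply \eqref{two} in half-discs of radius $\gamma^3/2$ centered on the line $\Im z=-\gamma$, and argue in the same way for $F_2$. This gives
\[
|F_1(\lambda+x+i\gamma)|+|F_2(\lambda-x+i\gamma)|\le CB\quad\mbox{for }\gamma^3\le x\le\gamma^5.
\]
Since $|F_1+F_2|\le C\lambda$ on the line $\Im z=\gamma$, and $B\le\lambda$, we also have
\[
|F_1(\lambda-x+i\gamma)|+|F_2(\lambda+x+i\gamma)|\le C\lambda\quad\mbox{for }\gamma^3\le x\le\gamma^5.
\]

Consider the upper half-disc with center $\lambda+i\gamma$ and radius $\gamma^5$, and the point $z_0=\lambda+i\gamma^4$. By symmetry, the two boundary segments just considered have the same harmonic measure at $z_0$. The rest of the boundary has harmonic measure $O(1/\gamma)$, and $|F_j|\le C\lambda^2$ there. Hence $|F_j(z_0)|\le C(\lambda B)^{1/2}$ for $j=1,2$. Taking the supremum over $f$ and $\psi$ and using Proposition \ref{pro-Br} iii), we arrive at
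\[
c\lambda\gamma^{-8}\le\|\Theta(z_0)\|\le C(\lambda B)^{1/2}.
\]
Therefore $B\ge c\lambda^{1-16\delta}$. As $\delta$ is arbitrarily small, the first assertion follows. The second one is the Banach--Steinhaus theorem, applied for a sequence of exponents $\sigma$ increasing to $1$. \qed

\section{Abel summability - Proof of Theorem \ref{thm3}}\label{sect-3}

We follow the contour method of Lidskii \cite{Lidskii}. The smaller order comes from Proposition \ref{pro-res}.

Fix $0<\delta\le1/20$ with $2+3\delta<\alpha$, and let $\theta_0$ be given by Proposition \ref{pro-res} for $\delta/2$. Take $\vartheta>0$ with $\alpha\vartheta<\pi/2$ and $\tan\vartheta<\theta_0$. By Theorem \ref{thm-known}, we can choose $r_0$, not the modulus of an eigenvalue, such that $\|R(z)\|\le C/|z|$ for $|z|\ge r_0$ outside
\[
\mathcal D=\bigcup_{\zeta_0^4=1}\big\{|z|>r_0,\ |\arg(z/\zeta_0)|<\vartheta\big\}.
\]

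We first choose the other radii. With $\gamma=\lambda^\delta$, averaging gives arbitrarily large $\lambda$ for which the number $m$ of eigenvalues with $||\omega|-\lambda|\le2\gamma^2$ is at most $C\lambda^2\gamma^2$. Let $d(z)$ be the monic polynomial with these $m$ zeros. Lemma \ref{lem-strip}, applied in the variable $z/\zeta_0$ to the matrix elements of $d(z)R(z)$, gives
\[
\|d(z)R(z)\|\le C\lambda(3\lambda)^m\quad\mbox{for }|\Re(z/\zeta_0)-\lambda|\le2,\quad|\Im(z/\zeta_0)|\le\gamma.
\]
Take $r\in[\lambda,\lambda+1]$ at distance at least $1/(2m+2)$ from the moduli of the zeros of $d$. Using Proposition \ref{pro-res} where $|\Im(z/\zeta_0)|\ge\gamma$, we obtain
\[
\|R(z)\|\le C\lambda\big(6\lambda(m+1)\big)^m\le\exp(r^{2+3\delta})\quad\mbox{for }z\in\bar{\mathcal D},\ |z|=r.
\]
Let $(r_n)_{n\ge1}$ be an increasing, unbounded sequence of such radii.

In $\bar{\mathcal D}$ we have $|\phi_t(z)|\le\exp(-ct|z|^\alpha)$. The partial sums of the series are Cauchy integrals over the boundary of $\mathcal D\cap\{|z|<r_n\}$. As $\alpha>2+3\delta$, the contribution of the outer arcs tends to $0$. So the series converges, and
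\[
f_t=S_{r_0}f-\frac1{2\pi i}\int_{\partial\mathcal D}\phi_t(z)R(z)f\,dz.
\]

We claim that $\|f_t\|\le C\|f\|$ for small $t$. The arcs of radius $r_0$ and the part $|z|\ge t^{-1/\alpha}$ of the contour contribute $O(\|f\|)$. On the eight remaining radial segments, $\phi_t=1+O(t|z|^\alpha)$, and the error term again contributes $O(\|f\|)$. By Cauchy's theorem in the four sectors complementary to $\mathcal D$, the integral of $R(z)$ over these segments equals an integral over arcs of radii $r_0$ and $t^{-1/\alpha}$, on which $\|R(z)\|\le C/|z|$. The claim follows.

Finally, if $f$ is a finite combination of generalized eigenfunctions, the series is a finite sum, and $f_t\to f$ because $\phi_t\to1$ locally uniformly. Such $f$ are dense by Theorem \ref{thm-known} iii). The uniform bound then gives $f_t\to f$ for all $f\in\bH(\Omega)$. \qed

\end{document}
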